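\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\CA}{\boldsymbol{\mathscr A}}
\newcommand{\CV}{\boldsymbol{\mathscr V}}
\newcommand{\CX}{\boldsymbol{\mathscr X}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\Pa}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\X}{\mathbf X}
\newcommand{\MT}{\mathbb M}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\HSP}{\mathbb{HSP}}
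\newcommand{\res}[1]{{\upharpoonright}_{#1}}
\newcommand{\claim}[1]{\smallskip\noindent\textbf{Claim #1.}}

\begin{document}

\title[Full dualities and strong dualities]{Congruence-modular varieties: full dualities and strong dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how dualisability, full dualisability and strong dualisability are related for a finite algebra in a congruence-modular variety. Such an algebra is fully dualisable if and only if it is strongly dualisable. If it generates a residually small variety then dualisability alone suffices, and the strong duality can be taken to be of finite type. This extends the strong duality theorems for near-unanimity algebras and for abelian algebras, and shows that every dualisable finite group is strongly dualisable. Residual smallness cannot be omitted: we give an eight-element Mal'cev algebra which is dualisable but not fully dualisable.
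\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the quasivarieties $\ISP(\M)$, where $\M$ is a finite algebra in a congruence-modular variety, and the question of when a natural duality for such a class can be made into a dual equivalence. The setting takes in all algebras having a lattice, a group or a quasigroup as a reduct.

A duality represents each algebra in $\ISP(\M)$ as an algebra of continuous structure-preserving maps. To carry constructions back from the topological side one needs the duality to be full. The work of Cabrer and Priestley on G\"odel algebras \cite{CP} illustrates this well: they single out the full duality in a large family of dualities, and use it to compute pushouts and so to decide which $V$-formations can be amalgamated. Their proof of fullness is direct. The customary route is instead to add partial operations to the alter ego until the duality becomes strong. Whether this can always be done, and whether fullness is ever attainable when strongness is not, are questions rooted in the founding paper of Davey and Werner \cite{DW}.

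For G\"odel algebras, as for all lattice-based algebras, the route is open. By the NU Strong Duality Theorem \cite[Section~3.3]{CD}, a finite algebra with a near-unanimity term has a strong duality of finite type. Davey, Heindorf and McKenzie \cite{DHM} showed that a dualisable algebra in a congruence-distributive variety has such a term. Hence the three kinds of dualisability coincide in the congruence-distributive case. For arbitrary finite algebras matters are otherwise. Hyndman and Willard \cite{HW} found a three-element unary algebra which is dualisable but not fully dualisable. Clark, Davey and Willard \cite{CDW} found a full duality which is not strong, and Pitkethly \cite{Pi} one which cannot be upgraded to a strong duality.

Positive results must therefore be sought within restricted classes, and the congruence-modular varieties are the obvious next candidates. Much is known here about dualisability itself. Moore \cite{Mo} proved that a cube term is necessary. Kearnes and Szendrei \cite{KS16} gave a sufficient condition which covers all finite groups, rings and modules in residually small varieties; the result for groups is due originally to Nickodemus \cite{Ni}. Strong dualities have been obtained one family at a time, notably for commutative rings with identity whose radical has square zero \cite{CISSW}, for groups with cyclic Sylow subgroups \cite{QS2} and, by Bentz, Gillibert and Sequeira \cite{BGS}, for abelian algebras.

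We settle which implications hold between the three notions in congruence-modular varieties. First, \emph{every fully dualisable algebra in such a variety is strongly dualisable} (Theorem~\ref{thm:fullstrong}). Thus every full duality can be upgraded to a strong one. One cannot ask that it be strong already, since the example in \cite{CDW} is quasi-primal. Secondly, \emph{if the variety is also residually small, then every dualisable algebra has a strong duality of finite type} (Theorem~\ref{thm:RS}); we also identify these algebras by an algebraic condition. Thirdly, \emph{without residual smallness a dualisable algebra need not be fully dualisable, even if it is an expansion of a group} (Theorem~\ref{thm:example}).

The paper is arranged as follows. Section~\ref{sec:prelim} assembles what we need from commutator theory, together with a lemma on characters. In Section~\ref{sec:interp} we prove an interpolation theorem for algebras with a cube term, in which dualities play no part. Section~\ref{sec:full} extracts two consequences of dualisability and combines them with the interpolation theorem to show that no algebra in $\ISP(\M)$ has a proper dense subalgebra. The passage from full to strong follows. Section~\ref{sec:RS} treats the residually small case. Section~\ref{sec:apps} contains the applications to groups and rings, and the counterexample.

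We rely on Clark and Davey \cite{CD} for the foundations of natural duality theory and on Freese and McKenzie \cite{FM} for the commutator. Each result we quote is stated before it is used. Algebras are non-empty, and signatures need not be finite.

\section{Commutators and characters}\label{sec:prelim}

Until the end of Section~\ref{sec:RS} we fix a finite non-trivial algebra $\M$ such that $\CV=\HSP(\M)$ is congruence modular, and we put $\CA=\ISP(\M)$. For $\B\in\CA$ we write $\D(\B)$ for the set of homomorphisms from $\B$ to $\M$. It is a closed subset of the compact space $M^B$ and it separates the points of~$B$.

If $\A$ is a subalgebra of $\B$ and $\theta$ is a congruence on $\B$, then $A^\theta$ denotes the union of the $\theta$-classes which meet $A$; this is a subalgebra. If $f$ is a homomorphism defined on $\B$, then $f\theta$ denotes the congruence on $f(\B)$ corresponding to $\theta\vee\ker f$. The \emph{index} of $\theta$ is $|B/\theta|$. We abbreviate the commutator $[\theta,\theta]$ to $\theta'$, and call $\theta$ \emph{abelian} if $\theta'=0$.

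The following facts hold throughout $\CV$. The first five are to be found in \cite[Chapters~2--5]{FM}; for (F5) see in particular Proposition~5.7 there. The second half of (F3) is immediate from the term-condition definition of the commutator and the local finiteness of~$\CV$. For (F6) see \cite[Theorem~10.14]{FM}.
\begin{itemize}
\item[(F1)] The commutator is symmetric and distributes over arbitrary joins, and $[\alpha,\beta]\leq\alpha\wedge\beta$.
\item[(F2)] $f[\alpha,\beta]=[f\alpha,f\beta]$ for every homomorphism $f$.
\item[(F3)] $[\alpha\res F,\beta\res F]\subseteq[\alpha,\beta]$ for every subalgebra $\F$, and each pair in $[\alpha,\beta]$ belongs to $[\alpha\res F,\beta\res F]$ for some finite subalgebra $\F$.
\item[(F4)] (Shifting Lemma) If $\alpha\wedge\beta\leq\psi$, $(a,b),(c,e)\in\alpha$, $(a,c),(b,e)\in\beta$ and $(a,b)\in\psi$, then $(c,e)\in\psi$.
\item[(F5)] There is a term $d$ such that $d(x,x,y)\approx y$ and such that, whenever $\mu\leq\nu$ are congruences on $\B$ with $[\mu,\nu]=0$, we have $d(u,v,v)=u$ for $(u,v)\in\mu$, and $d$ is a homomorphism from $\{\,(u,v,w)\mid u\mathrel\mu v\mathrel\nu w\,\}$ to $\B$. Each class of an abelian congruence is an abelian group, with any chosen element as zero, in which $d(u,v,w)=u-v+w$.
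\item[(F6)] If $\CV$ is residually small, then $\alpha\leq\beta'$ implies $\alpha=[\alpha,\beta]$.
\end{itemize}

Some consequences will be used without further comment. By (F2) and (F3), a homomorphism which maps $\gamma$ into $\nu$ maps $\gamma'$ into $\nu'$. If $K$ is a $\nu$-class then $K/\nu'$ is an abelian group, and the image in it of $A\cap K$, for a subalgebra $\A$ meeting $K$, is a coset of a subgroup. Homomorphisms preserve $d$ and so induce affine maps between such groups.

Our first lemma is a form of the Frattini argument.

\begin{lemma}\label{lem:frattini}
Let $\R$ be a subalgebra of $\B\in\CV$. Let $\mu\leq\nu$ be congruences on $\B$ such that $[\mu,\nu]=0$ and $R^\mu=B$. Then $R^{\nu'}=R$.
\end{lemma}

\begin{proof}
Let $\psi_0$ consist of the pairs $(u,d(u,r,s))$ for which $r,s\in R$ and $u\mathrel\mu r\mathrel\nu s$. By (F5) it is a subalgebra of $\B^2$, and taking $s=r$ shows that it is reflexive. Hence the equivalence relation $\psi$ it generates is a congruence. If $v=d(u,r,s)$, with $u,r,s$ as above, then (F5) gives
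\[
d(v,s,r)=d\bigl(d(u,r,s),d(r,r,s),d(r,r,r)\bigr)=d\bigl(d(u,r,r),d(r,r,r),d(s,s,r)\bigr)=u .
\]
So $u\in R$ if and only if $v\in R$, and therefore $R^\psi=R$.

Given $(u,w)\in\nu$, choose $r,s\in R$ with $u\mathrel\mu r$ and $w\mathrel\mu s$. Then $u\mathrel\psi d(u,r,s)\mathrel\mu s\mathrel\mu w$. Thus $\nu\leq\psi\vee\mu$, whence $\nu'\leq[\psi,\nu]\vee[\mu,\nu]\leq\psi$.
\end{proof}

The dualities for abelian algebras in \cite{BGS,Gi,KS16} rest on the fact that many coordinates can be condensed into boundedly many by forming sums. We shall use the following topological version of this idea. By a \emph{character} of an abelian group $G$ we mean a member of the compact group $\widehat G$ of homomorphisms from $G$ to $\mathbb R/\mathbb Z$. A set of maps on $G$ \emph{determines} a character if any two points not separated by the maps are not separated by the character.

\begin{lemma}\label{lem:characters}
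Let $G$ be an abelian group and $G_1,\dots,G_r$ finite abelian groups. For each $j$ let $Y_j$ be a topologically closed set of affine maps from $G$ to $G_j$ which is closed under the operation $y_1-y_2+y_3$. Assume that $Y=\bigcup_jY_j$ separates the points of $G$. Then each character of $G$ is determined by at most $2\sum_j|G_j|$ members of $Y$.
\end{lemma}

\begin{proof}
We may assume that each $Y_j$ has a member, $z_j$ say. For $\psi\in\widehat{G_j}$ and $y\in Y_j$ let $\psi_y$ be the character $g\mapsto\psi(y(g)-y(0))$ of $G$. For fixed $j$ and $\psi$, the set $\{\,\psi_y\mid y\in Y_j\,\}$ is a compact coset of a subgroup of $\widehat G$. Since $\psi_{z_j}$ has finite order,
\[
\Sigma_{j,\psi}=\{\,\psi_y+m\psi_{z_j}\mid y\in Y_j,\ m\in\mathbb Z\,\}
\]
is a compact subgroup. The sum of the finitely many groups $\Sigma_{j,\psi}$ is a closed subgroup of $\widehat G$ which separates the points of $G$. By Pontryagin duality it is $\widehat G$. Each member of $\Sigma_{j,\psi}$ is determined by two members of $Y$, and the result follows.
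\end{proof}

\section{An interpolation theorem}\label{sec:interp}

Let $k\geq2$. By a \emph{$k$-parallelogram term} we mean a term $t$ of arity $k+3$ which satisfies
\[
t(x,x,y,z,y,\dots,y)\approx y\qquad\text{and}\qquad t(y,x,x,y,\dots,y,z,y,\dots,y)\approx y,
\]
where in the second identity $z$ may occupy any one of the places $5,\dots,k+3$. An algebra has such a term for some $k$ if and only if it has a cube term; see \cite{BIMMVW} and \cite[Theorem~3.5]{KS12}, where ours is called a $(1,k-1)$-parallelogram term. Mal'cev terms and near-unanimity terms both give rise to parallelogram terms. \emph{In this section we assume that $\M$ has a $k$-parallelogram term~$t$.}

We seek a test for a subalgebra to be the whole of a possibly infinite algebra in $\CA$. We begin with a statement about finite algebras. Its proof follows the analysis of critical relations by Kearnes and Szendrei \cite[Sections~2 and~3]{KS12}, and then applies Lemma~\ref{lem:frattini}.

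\begin{lemma}\label{lem:finite}
Let $\A$ be a subalgebra of a finite algebra $\F\in\CV$ and let $\beta,\zeta_1,\dots,\zeta_n$ be congruences on $\F$. Assume, for each $i$, that $A^\beta=A^{\zeta_i}=F$ and that every congruence strictly above $\zeta_i$ contains $\beta$. If $b\in F\setminus A^{\zeta_1\wedge\dots\wedge\zeta_n}$, then $b\notin A^{\nu'}$ for some meet $\nu$ of at most $k$ of the $\zeta_i$.
\end{lemma}

\begin{proof}
We may assume that $b\in A^\zeta$ whenever $\zeta$ is the meet of a proper sublist of $\zeta_1,\dots,\zeta_n$. If $n\leq k$, take $\nu$ to be the meet of the whole list. So let $n>k$; in particular $n\geq3$.

Let $\N_i=\F/\zeta_i$, let $g\colon\F\to\prod_i\N_i$ be the natural map and let $c=g(b)$. Choose a subalgebra $\R$ of $\prod_i\N_i$ which is maximal subject to containing $g(A)$ and omitting $c$. Each projection $\pi_i\colon\R\to\N_i$ is surjective. For each $i$ there is a tuple $c^i\in R$ which differs from $c$ only in coordinate~$i$.

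\claim1 \emph{Let $p,r,s\in R$, where $p_i=r_i$ and where $r$ and $s$ agree outside coordinate $i$. Then the tuple $u$ obtained from $p$ by changing $p_i$ to $s_i$ lies in $R$.}

Otherwise $c=f(u)$ for some unary polynomial $f$ with parameters in $R$, by maximality. In coordinate $i$ the triple $(f(p),f(r),f(s))$ has the form $(x,x,c_i)$. In any other coordinate $j$ it has the form $(c_j,x,x)$. So, for distinct indices $i,i_2,\dots,i_k$,
\[
c=t\bigl(f(p),f(r),f(s),c^i,c^{i_2},\dots,c^{i_k}\bigr)\in R,
\]
which is absurd. This proves the claim.

\smallskip
Let $\theta_i$ be the set of pairs $(r_i,s_i)$ such that $r,s\in R$ agree outside $i$. By Claim~1 this is a congruence on $\N_i$, and $R$ is a union of classes of $\prod_i\theta_i$. We replace each $\N_i$ by $\N_i/\theta_i$, and $g$, $\R$, $c$, $c^i$ by the objects they induce. Then $\R$ is still maximal among the subalgebras omitting $c$, and now \emph{tuples in $R$ which agree outside one coordinate are equal}. The map $\pi_i\circ g$ is still surjective and its kernel contains $\zeta_i$.

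\claim2 \emph{The congruence $\mu_i$ generated by $(c^i_i,c_i)$ is the least non-zero congruence on $\N_i$.}

It is non-zero because $c^i\neq c$. Let $\psi$ be any non-zero congruence on $\N_i$. The tuples obtained from members of $R$ by altering coordinate $i$ within its $\psi$-class form a subalgebra properly containing $R$. So $c$ is obtained in this way from a member of $R$, which can only be $c^i$. Hence $\mu_i\leq\psi$.

\claim3 \emph{Let $\lambda$ be the congruence $\pi_1^{-1}(\mu_1)$ on $\R$. Then $[\pi_i\lambda\vee\mu_i,\mu_i]=0$ for all $i$.}

For $i\ne j$ let $\eta_{ij}$ be the congruence on $\R$ of agreement outside $\{i,j\}$. It contains $(c^i,c^j)$, so $\pi_i\eta_{ij}\geq\mu_i$. For distinct $i,j,l$ we have $\eta_{ij}\wedge\eta_{il}=0$, so that $[\mu_i,\mu_i]=0$ by (F1) and (F2). This deals with $i=1$. If $i\neq1$, choose $j\notin\{1,i\}$. Then $\lambda\leq\ker\pi_1\vee\eta_{1j}$, and each of $\ker\pi_1$ and $\eta_{1j}$ meets $\eta_{1i}$ in $0$. Hence $[\lambda,\eta_{1i}]=0$, and applying $\pi_i$ gives $[\pi_i\lambda,\mu_i]=0$. The claim follows.

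\smallskip
Let $\B$ be the subalgebra of $\prod_i\N_i$ formed by the classes of $\prod_i\mu_i$ which meet $R$. Let $\mu$ and $\nu$ be the restrictions to $\B$ of $\prod_i\mu_i$ and $\pi_1^{-1}(\mu_1)$. Then $\mu\leq\nu$. Each pair in $\nu$ is congruent modulo $\mu$ to a pair in $\lambda$, so $\pi_i\nu\leq\pi_i\lambda\vee\mu_i$. By Claim~3 and (F2) we have $\pi_i[\mu,\nu]=0$ for all $i$, that is, $[\mu,\nu]=0$. Lemma~\ref{lem:frattini} now gives $R^{\nu'}=R$.

The inverse image of $\mu_i$ in $\F$ is strictly above $\zeta_i$ and so contains $\beta$. As $A^\beta=F$, it follows that $g$ maps $\F$ into $\B$. It maps $\zeta_1$ into $\nu$, hence $\zeta_1'$ into $\nu'$, and hence $A^{\zeta_1'}$ into $R$. Since $g(b)\notin R$, we conclude that $b\notin A^{\zeta_1'}$.
\end{proof}

When $\M$ has a near-unanimity term we have $\nu'=\nu$, and the next theorem reduces to a consequence of the interpolation theorem of Baker and Pixley \cite{BP}.

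\begin{theorem}\label{thm:interp}
Let $\A$ be a subalgebra of $\B\in\CA$. Assume that $A^{\nu'}=B$ whenever $\nu$ is the kernel of a homomorphism from $\B$ to $\M^k$. Then $A=B$.
\end{theorem}

\begin{proof}
We may assume that $\B$ is non-trivial. The congruences on $\B$ form a closed subset of $2^{B\times B}$. Let $Z$ be the set of those which contain $\ker x$ for some $x\in\D(\B)$. Then $Z$ is compact, being a projection of the closed set of pairs $(x,\zeta)$ with $\ker x\leq\zeta$. Our assumption implies that $A$ meets every class of every member of $Z$. Let $Z_s$ be the closed subset of $Z$ consisting of the congruences of index at most $s$, and let $\eta_s=\bigwedge Z_s$. Then $\eta_1=B\times B$ and $\eta_{|M|}=0$. So it suffices to obtain a contradiction from the supposition that $A^{\eta_{s-1}}=B$ and that some $b\in B$ lies outside $A^{\eta_s}$.

Let $S$ be a finite subset of $B$ containing $b$. For each $u\in S$ choose $u^\circ\in A$ with $(u,u^\circ)\in\eta_{s-1}$, and put
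\[
T=\{\,\zeta\in Z_s\mid(u,u^\circ)\notin\zeta\text{ for some }u\in S\,\}.
\]
The set $T$ is compact and each of its members has index exactly $s$. For $s$ given elements of $A$ to be pairwise $\zeta$-inequivalent is an open condition on $\zeta$. Hence some finite set $A_0\subseteq A$ contains each $u^\circ$ and meets every class of every member of $T$. Let $\F_S$ be the finite subalgebra generated by $S\cup A_0$, let $A_S=A\cap F_S$, and let $\beta$ be the congruence on $\F_S$ generated by the pairs $(u,u^\circ)$. Then $A_S^{\,\beta}=F_S$, since $A_S^{\,\beta}$ contains the generators.

We check the remaining hypotheses of Lemma~\ref{lem:finite} for the finitely many congruences $\zeta\res{F_S}$ with $\zeta\in Z_s$. If $\zeta\notin T$ they hold because $\beta\subseteq\zeta$. If $\zeta\in T$ then $A_S$ meets every $\zeta$-class. So a congruence on $\F_S$ strictly above $\zeta\res{F_S}$ is the restriction of a congruence on $\B$ strictly above $\zeta$. The latter belongs to $Z_{s-1}$ and therefore contains $\beta$. The lemma now supplies $\zeta^S_1,\dots,\zeta^S_k\in Z_s$, with meet $\nu_S$, such that
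\begin{equation}\label{eq:sep}
(a,b)\notin(\nu_S\res{F_S})'\quad\text{for all }a\in A_S.
\end{equation}

Let $(\zeta_1,\dots,\zeta_k)\in Z_s^k$ be a cluster point of the net $(\zeta_1^S,\dots,\zeta_k^S)_S$, and put $\nu=\zeta_1\wedge\dots\wedge\zeta_k$. Since $\nu$ contains the kernel of a homomorphism into $\M^k$, there exists $a\in A$ with $(a,b)\in\nu'$. By (F3), $(a,b)\in(\nu\res F)'$ for some finite subalgebra $\F$. There exists $S\supseteq F$ with $\nu_S\res F=\nu\res F$, and then (F3) contradicts~\eqref{eq:sep}.
\end{proof}

\section{From full dualities to strong dualities}\label{sec:full}

We recall the basic definitions. An \emph{algebraic relation} on $\M$ is a subalgebra of a finite power of $\M$, and an \emph{algebraic partial operation} is a homomorphism from such a subalgebra to $\M$; total and nullary operations are included. An \emph{alter ego} $\MT$ is the set $M$ equipped with the discrete topology and with some algebraic relations and partial operations. It is of \emph{finite type} if there are only finitely many of these. The category $\CX$ consists of the isomorphic copies of closed substructures of non-zero powers of $\MT$, with the continuous structure-preserving maps.

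For $\B\in\CA$ the set $\D(\B)$ is a closed substructure of $\MT^B$, and for $\X\in\CX$ the set $\E(\X)$ of morphisms from $\X$ to $\MT$ is a subalgebra of $\M^X$. The evaluation maps $e_\B\colon\B\to\E\D(\B)$ and $\varepsilon_\X\colon\X\to\D\E(\X)$ are embeddings, where an embedding in $\CX$ means an isomorphism onto a closed substructure. We say that $\MT$ \emph{dualises} $\M$ if every $e_\B$ is surjective; that it \emph{fully dualises} $\M$ if also every $\varepsilon_\X$ is surjective; and that it \emph{strongly dualises} $\M$ if, further, $\MT$ is injective in $\CX$ with respect to embeddings. The algebra $\M$ is (\emph{fully}, \emph{strongly}) \emph{dualisable} if some alter ego (fully, strongly) dualises it. We write $\MT_\Omega$ for the alter ego carrying all the algebraic relations and partial operations.

We shall need three facts. The first underlies the ghost element method \cite[Chapter~10]{CD}. It holds because a map of the kind described preserves the structure of every alter ego.
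\begin{itemize}
\item[(D1)] Let $\M$ be dualisable and $\C\in\CA$. A continuous map $\D(\C)\to M$ which agrees on each finite subset with the evaluation at some element of $\C$ is itself such an evaluation.
\item[(D2)] A dualisable finite algebra in a congruence-modular variety has a cube term \cite{Mo}.
\item[(D3)] If a finite algebra $\M$ is fully dualisable, then $\MT_\Omega$ fully dualises it (Davey, Pitkethly and Willard \cite[5.3]{DPW}; see also \cite[Section~1]{DPW2}).
\end{itemize}

Let $\gamma$ be a congruence on $\B\in\CA$. We write $\B(\gamma)$ for $\gamma$ regarded as a subalgebra of $\B^2$, and define
\[
\B[\gamma]=\{\,(p,q/\gamma')\mid(p,q)\in\gamma\,\},
\]
a subalgebra of $\B\times\B/\gamma'$. In general $\B/\gamma'$ need not belong to $\CA$. Our first consequence of dualisability is that $\B[\gamma]$ does.

\begin{proposition}\label{prop:star}
Assume that $\M$ is dualisable. Then $\B[\gamma]\in\CA$ for every $\B\in\CA$ and every congruence $\gamma$ on $\B$.
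\end{proposition}

\begin{proof}
Write $\bar q$ for $q/\gamma'$. Suppose that two distinct elements of $\B[\gamma]$ are separated by no homomorphism into $\M$. They must have the form $(a,\bar q_1)$ and $(a,\bar q_2)$. By applying the polynomial $z\mapsto d(z,(a,\bar q_1),(a,\bar a))$ we may take them to be $(a,\bar a)$ and $(a,\bar c)$, where $\bar c\neq\bar a$.

Consider the eventually constant sequences $f=(f_0,f_1,\dots)$ in $B$ whose entries all lie in one $\gamma$-class, and write $f_\infty$ for the eventual value. By (F5) the map $f\mapsto\bar f_\infty+\sum_i(\bar f_i-\bar f_\infty)$ is a homomorphism into $\B/\gamma'$. So the sequences which it sends to $\bar f_\infty$ form an algebra $\C\in\CA$. For $(p,q)\in\gamma$ and $i\neq j$, the algebra $\C$ contains the constant sequence $\underline p$, and also the sequence $f^{p,q}_{i,j}$ having $d(p,q,p)$ at $i$, $q$ at $j$ and $p$ elsewhere. For a finite set $I$ of indices, let $\eta_I$ be the congruence on $\C$ of agreement outside $I$.

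\claim1 \emph{If $|I|=3$ and $i\in I$, then $\eta_{\{i\}}\leq\eta_I'$.}

Let $I=\{i,j,l\}$ and $\sigma=[\eta_{\{i,j\}},\eta_{\{i,l\}}]$. Then $\sigma\leq\eta_I'$ and $\sigma\leq\eta_{\{i\}}$. The projection $\pi_i\colon\C\to\B$ is surjective, and the pairs $(\underline p,f^{p,q}_{j,i})$ show that $\pi_i\eta_{\{i,j\}}=\gamma$; likewise $\pi_i\eta_{\{i,l\}}=\gamma$. So $\pi_i\sigma=\gamma'$. The definition of $\C$ gives $\pi_i\eta_{\{i\}}\leq\gamma'$, and hence $\eta_{\{i\}}\leq\sigma\vee\ker\pi_i$. By modularity, $\eta_{\{i\}}=\sigma\vee(\eta_{\{i\}}\wedge\ker\pi_i)=\sigma$.

\smallskip
Let $w\in\D(\C)$. Call the index $i$ \emph{essential} for $w$ if $\eta_{\{i\}}\not\leq\ker w$. Let $m$ be one more than the number of equivalence relations on $M$.

\claim2 \emph{Fewer than $3m$ indices are essential for $w$.}

Otherwise there are disjoint three-element sets $I$ and $J$ of essential indices with $w\eta_I=w\eta_J$. Since $\eta_I\wedge\eta_J=0$, we get $w(\eta_I')=[w\eta_I,w\eta_J]=w[\eta_I,\eta_J]=0$. This contradicts Claim~1.

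\claim3 \emph{For $i\geq1$ let $g^i=f^{a,c}_{i,0}$. If $i,j\geq1$ are inessential for $w$, then $w(g^i)=w(g^j)$.}

Assume $i\ne j$. Altering one entry within its $\gamma'$-class does not affect membership of $\C$. So $w$ factors through the map which reduces entries $i$ and $j$ modulo $\gamma'$. By (F5), the assignment $(p,\bar q)\mapsto w(f^{p,q}_{i,j})$ is therefore a well-defined homomorphism from $\B[\gamma]$ to $\M$. By our supposition, $w(f^{a,c}_{i,j})=w(\underline a)$. Hence the sequence $h=d(f^{a,c}_{i,j},\underline a,g^j)$ satisfies $w(h)=w(g^j)$. Now $h$ agrees with $g^i$ outside $\{i,j\}$. Taking $\bar a$ as zero, we also have $\bar h_i=-\bar c=\bar g^i_i$ and $\bar h_j=\bar c-\bar c=\bar g^i_j$. So $w(h)=w(g^i)$, as required.

\smallskip
By Claims 2 and 3, $w(g^i)$ takes a single value $\alpha(w)$ with fewer than $3m$ exceptions. The map $\alpha$ is continuous, since $\alpha(w)$ is the majority value among $w(g^1),\dots,w(g^{6m})$. On any finite subset of $\D(\C)$ it agrees with evaluation at $g^i$ for large $i$. By (D1) it is evaluation at some $f\in C$. Testing on the maps $x\circ\pi_i$, for $x\in\D(\B)$, shows that $f=(c,a,a,\dots)$. But this sequence is not in $C$.
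\end{proof}

A subalgebra $\A$ of $\B\in\CA$ will be called \emph{dense} if $f(A)=f(B)$ for every homomorphism $f$ from $\B$ into a finite power of $\M$. As we shall see, proper dense subalgebras are the only obstacle to making a full duality strong. To exclude them we must relate the homomorphisms on $\B(\nu)$, of which Proposition~\ref{prop:star} provides a good supply, to those on $\B$. The following description is designed for this purpose.

Fix $\B\in\CA$ and a congruence $\nu$ on $\B$ of finite index, and put $\Q=\B/\nu$. A \emph{pattern} $\tau$ consists of
\begin{itemize}
\item algebras $\Pa_1,\Pa_2\in\CV$ of size at most $|Q||M|$, each equipped with a homomorphism onto $\Q$, and
\item a homomorphism $\phi$ from the fibred product $\Pa_1\times_\Q\Pa_2$ to $\M$ such that $\phi(u,v_1)=\phi(u,v_2)$ implies $v_1=v_2$.
\end{itemize}
Since $\CV$ is locally finite there are only finitely many patterns up to isomorphism, and we fix one of each kind. Let $Y_i^\tau$ be the compact set of homomorphisms from $\B$ to $\Pa_i$ which commute with the maps onto $\Q$. Any $y_1\in Y_1^\tau$ and $y_2\in Y_2^\tau$ give rise to two homomorphisms into $\M$:
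\[
\phi(y_1\times y_2)\colon(p,q)\mapsto\phi(y_1(p),y_2(q))\ \text{ on }\B(\nu),\qquad
\phi(y_1,y_2)\colon p\mapsto\phi(y_1(p),y_2(p))\ \text{ on }\B.
\]
We call $\tau$ \emph{abelian} if the kernel of $\Pa_2\to\Q$ is abelian.

\begin{lemma}\label{lem:pattern}
Every $w\in\D(\B(\nu))$ has the form $\phi(y_1\times y_2)$ for some pattern $\tau$ and some $y_i\in Y_i^\tau$. If $w$ factors through $\B[\nu]$, then $\tau$ can be taken to be abelian.
\end{lemma}

\begin{proof}
Let $(q_1,q_2)\in\nu$. By (F4), applied to the two projection kernels of $\B(\nu)$ and to $\ker w$, the equation $w(p,q_1)=w(p,q_2)$ holds for all $p\in q_1/\nu$ if it holds for one. Hence the pairs $(q_1,q_2)$ for which it holds form a congruence $\theta_2\leq\nu$, which divides each $\nu$-class into at most $|M|$ classes. Define $\theta_1$ symmetrically. Take $\Pa_i=\B/\theta_i$, let $y_i$ be the natural map, and put $\phi(p/\theta_1,q/\theta_2)=w(p,q)$. If $w$ factors through $\B[\nu]$, then $\nu'\leq\theta_2$, so that $\nu/\theta_2$ is abelian.
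\end{proof}

The point of this description is that $y_1$ and $y_2$ may be varied independently. That is what makes the map $\alpha$ in the next proof continuous.

\begin{theorem}\label{thm:dense}
If $\M$ is dualisable, then no algebra in $\CA$ has a proper dense subalgebra.
\end{theorem}

\begin{proof}
Let $\A$ be dense in $\B\in\CA$. By (D2), $\M$ has a $k$-parallelogram term for some $k$. Let $\nu$ be the kernel of a homomorphism from $\B$ to $\M^k$ and let $b\in B$. By Theorem~\ref{thm:interp} it suffices to prove that $b\in A^{\nu'}$.

Let $K=b/\nu$. By density, the sets $\{\,a\in A\cap K\mid x(a)=x(b)\,\}$, for $x\in\D(\B)$, have the finite intersection property. Fix an ultrafilter on $A\cap K$ containing them all; `almost all' will refer to this ultrafilter. For $w\in\D(\B(\nu))$, let $\alpha(w)$ be the value taken by $w(b,a)$ for almost all $a$.

\claim1 \emph{The map $\alpha$ is continuous.}

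For a pattern $\tau$ and elements $u_1\in P_1$ and $u_2\in P_2$, the set
\[
W=\{\,\phi(y_1\times y_2)\mid y_i\in Y_i^\tau\text{ and }y_i(b)=u_i\text{ for }i=1,2\,\}
\]
is compact. By Lemma~\ref{lem:pattern}, finitely many such sets cover $\D(\B(\nu))$. So it is enough to show that $\alpha$ is constant on $W$. Let $\phi(y_1\times y_2)$ and $\phi(z_1\times z_2)$ be members of $W$, represented as in its definition. The maps $\phi(y_1,y_2)$ and $\phi(y_1,z_2)$ belong to $\D(\B)$ and agree at $b$, so they agree at almost all $a$. The cancellation property of $\phi$ gives $y_2(a)=z_2(a)$, and hence $\phi(u_1,y_2(a))=\phi(u_1,z_2(a))$, for almost all $a$. This is what we wanted.

\claim2 \emph{If $Y_1^\tau\neq\emptyset$ and $y\in Y_2^\tau$, then $y(a)=y(b)$ for almost all $a$.}

On each finite set $\alpha$ agrees with evaluation at some pair $(b,a)$. By Claim~1 and (D1), it is evaluation at some $(p,q)\in\nu$. Testing on the maps $x\circ\pi_1$ and $x\circ\pi_2$, for $x\in\D(\B)$, shows that $p=q=b$. Thus, for each $w$, we have $w(b,a)=w(b,b)$ for almost all $a$. Now take $w=\phi(y_1\times y)$ with $y_1\in Y_1^\tau$, and cancel.

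\smallskip
Consider the abelian patterns $\tau$ for which $Y_1^\tau\neq\emptyset$. For each of these, $Y_2^\tau$ is closed under the pointwise action of $d$, by (F5). Its members induce affine maps from the group $G=K/\nu'$ into the fibre of $\Pa_2$ over $K$, which is a finite abelian group. Let $q_1,q_2\in K$ be distinct modulo $\nu'$. By Proposition~\ref{prop:star}, some $w\in\D(\B(\nu))$ which factors through $\B[\nu]$ has $w(b,q_1)\neq w(b,q_2)$. So Lemma~\ref{lem:pattern} shows that our affine maps separate the points of $G$.

Lemma~\ref{lem:characters} and Claim~2 now imply that each character $\chi$ of $G$ satisfies $\chi(a/\nu')=\chi(b/\nu')$ for almost all $a$. The image $H$ of $A\cap K$ in $G$ is a coset of a subgroup. If $b/\nu'$ were outside $H$, some character would be constant on $H$ and take a different value at $b/\nu'$. Hence $b\in A^{\nu'}$.
\end{proof}

We arrive at our first main result.

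\begin{theorem}\label{thm:fullstrong}
A finite algebra in a congruence-modular variety is fully dualisable if and only if it is strongly dualisable.
\end{theorem}

\begin{proof}
Only one implication needs proof. Assume that $\M$ is fully dualisable. By (D3), $\MT_\Omega$ fully dualises $\M$, and we show that it is injective. Since $\D$ and $\E$ set up a dual equivalence, any embedding in $\CX$ is, up to isomorphism, of the form $\D(f)\colon\D(\B)\to\D(\C)$, where $f\colon\C\to\B$ is a homomorphism and $\D(f)(x)=x\circ f$.

Let $x=(x_1,\dots,x_n)$ be a homomorphism from $\B$ to $\M^n$, and let $r$ be the algebraic relation $x(f(C))$. The tuple $(x_1\circ f,\dots,x_n\circ f)$ satisfies $r$ in $\D(\C)$. As $\D(f)$ is an embedding, $(x_1,\dots,x_n)$ satisfies $r$ in $\D(\B)$, that is, $x(B)\subseteq r$. Thus $f(\C)$ is dense in $\B$, and $f$ is surjective by Theorem~\ref{thm:dense}. Each morphism from $\D(\B)$ to $\MT_\Omega$ is therefore of the form $e_\B(f(c))=e_\C(c)\circ\D(f)$ for some $c\in C$, and so extends to $\D(\C)$.
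\end{proof}

\section{Strong dualities in residually small varieties}\label{sec:RS}

\emph{In this section we assume that $\CV$ is residually small.} This assumption will allow us to dispense with the hypothesis of fullness and to bound all the arities involved. It enters only through the following lemma. Part (ii) is a topological form of the generalised J\'onsson Theorem \cite[Theorem~10.1]{FM}.

\begin{lemma}\label{lem:pointwise}
Let $\B\in\CA$ and let $X$ be a non-empty closed subset of $\D(\B)$ which separates the points of $B$.
\begin{itemize}
\item[(i)] $\nu'=\bigwedge_{x\in X}(\nu'\vee\ker x)$ for every congruence $\nu$ on $\B$.
\item[(ii)] If $\B/\theta$ is subdirectly irreducible, then $(\ker x)'\leq\theta$ for some $x\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a finitely generated congruence $\eta_x\leq\ker x$ is chosen for each $x\in X$. The open sets $\{\,y\in X\mid\eta_x\leq\ker y\,\}$ cover $X$. So, by compactness, finitely many of the $\eta_x$ have meet $0$. We use this observation in both parts.

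(i) Let $\eta$ and $\zeta$ be any congruences and put $\sigma=\nu'\wedge(\eta\vee\zeta)$. By (F6) and (F1),
\[
\sigma=[[\sigma,\nu],\nu]\leq[[\eta,\nu],\nu]\vee[[\zeta,\nu],\nu]\leq(\nu'\wedge\eta)\vee(\nu'\wedge\zeta).
\]
In a modular lattice, three elements which satisfy one distributive law generate a distributive sublattice. Hence the map $\eta\mapsto\nu'\vee\eta$ preserves finite meets. If $(a,b)\in\nu'\vee\ker x$ for all $x\in X$, we can choose the $\eta_x$ so that $(a,b)\in\nu'\vee\eta_x$. It follows that $(a,b)\in\nu'$.

(ii) Let $f\colon\B\to\B/\theta$ be the natural map and let $\mu$ be the least non-zero congruence on $\B/\theta$. Suppose that $[f\ker x,\mu]\neq0$ for all $x\in X$. By (F1) we can choose the $\eta_x$ so that $[f\eta_x,\mu]=\mu$. Let $\eta_1,\dots,\eta_m$ be finitely many of them with meet $0$. Then $[\eta_1,[\eta_2,\dots,[\eta_m,f^{-1}(\mu)]\dots]]$ is $0$ by (F1), whereas its image under $f$ is $\mu$ by (F2). So $[f\ker x,\mu]=0$ for some $x\in X$. By (F6), $\mu\not\leq(f\ker x)'$. Therefore $(f\ker x)'=0$, that is, $(\ker x)'\leq\theta$.
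\end{proof}

Call a set $X\subseteq\D(\B)$ \emph{$n$-closed} if it is non-empty and topologically closed, separates the points of $B$, and contains every $h\in\D(\B)$ such that $\ker x_1\wedge\dots\wedge\ker x_n\leq\ker h$ for some $x_1,\dots,x_n\in X$. The last condition says that $X$ is closed under the $n$-ary algebraic partial operations.

\begin{proposition}\label{prop:bound}
Assume that $\N[\gamma]\in\CA$ for every subalgebra $\N$ of $\M$ and every congruence $\gamma$ on $\N$. Let $k\geq1$. Then there is an integer $n$ such that the following hold for all $\B\in\CA$.
\begin{itemize}
\item[(i)] Any $n$-closed subset of $\D(\B)$ equals $\D(\B)$.
\item[(ii)] Let $\A$ be a subalgebra of $\B$ such that $f(A)=f(B)$ for all homomorphisms $f\colon\B\to\M^n$. Then $A^{\nu'}=B$ whenever $\nu$ is the kernel of a homomorphism from $\B$ to $\M^k$.
\end{itemize}
\end{proposition}

\begin{proof}
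Choose $\ell\geq1$ and, for each $\N$ and $\gamma$, an embedding of $\N[\gamma]$ into $\M^\ell$.

\smallskip\noindent\textbf{Claim.} \emph{There is an integer $m$, depending only on $\M$, $k$ and $\ell$, with the following property. If $X\subseteq\D(\B)$ is $3\ell$-closed, $\nu$ is a congruence on $\B$ of index at most $|M|^k$ and $K$ is a $\nu$-class, then each character of $K/\nu'$, viewed as a function on $K$, is determined by at most $m$ members of $X$.}

Define the \emph{type} of $x\in X$ to consist of the algebra $\N=x(\B)$, the congruence $\gamma=x\nu$ and the induced map $\B/\nu\to\N/\gamma$. The number of types is bounded in terms of $|M|$ and $k$. Fix a type which occurs, and fix $x_0\in X$ of this type. Let $Y$ be the set of homomorphisms $y\colon\B\to\N/\gamma'$ such that $(x_0,y)$ maps $\B$ into $\N[\gamma]$ and such that the $\ell$ coordinates of the resulting map $\B\to\M^\ell$ all belong to $X$.

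The set $Y$ is topologically closed. If $y_1,y_2,y_3\in Y$, then $y=d(y_1,y_2,y_3)$ is a homomorphism by (F5). The map $(x_0,y)$ takes values in $\N[\gamma]$ and factors through the $3\ell$ coordinates of the maps $(x_0,y_i)$; hence $y\in Y$. If $x\in X$ has the given type, then the composite of $x$ with $\N\to\N/\gamma'$ lies in $Y$, because the associated coordinates factor through $(x_0,x)$. By (F2) this composite has kernel $\nu'\vee\ker x$.

Each $y\in Y$ maps $\nu$ into the abelian congruence $\gamma/\gamma'$. It therefore induces an affine map from $K/\nu'$ into a class of $\gamma/\gamma'$, and this class does not depend on $y$. As the type varies these maps separate the points of $K/\nu'$, by Lemma~\ref{lem:pointwise}(i). Each of them is determined by $\ell$ members of $X$, so the claim follows from Lemma~\ref{lem:characters}.

\smallskip
Let $n$ be the largest of $3\ell$, $k+m$ and $|M|^2(1+|M|^2m)$.

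(i) Let $X$ be $n$-closed and $h\in\D(\B)$. Then $\ker h$ is the meet of at most $|M|^2$ congruences $\theta$ for which $\B/\theta$ is subdirectly irreducible. Fix one of them. Lemma~\ref{lem:pointwise}(ii) gives $x\in X$ such that $\nu=\ker x$ satisfies $\nu'\leq\theta$. There are at most $|M|$ classes $K$ of $\nu$. On each group $K/\nu'$ the relation $\theta$ induces a group congruence of index at most $|M|$, and this is the common kernel of at most $|M|$ characters. By the claim, $\theta$ contains the common kernel of at most $1+|M|^2m$ members of $X$. So $\ker h$ contains the common kernel of at most $n$ members of $X$, and $h\in X$.

(ii) Let $b\in B$ and $K=b/\nu$, and apply the claim with $X=\D(\B)$. Given a character $\chi$ of $K/\nu'$, some $a\in A$ agrees with $b$ on the $k$ homomorphisms defining $\nu$ and on those determining $\chi$. Then $a\in A\cap K$ and $\chi(a/\nu')=\chi(b/\nu')$. Since the image of $A\cap K$ in $K/\nu'$ is a coset of a subgroup, it must contain $b/\nu'$.
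\end{proof}

\begin{theorem}\label{thm:RS}
Let $\M$ be a finite algebra which generates a residually small congruence-modular variety. Then the following statements are equivalent:
\begin{itemize}
\item[(1)] $\M$ is dualisable;
\item[(2)] $\M$ is fully dualisable;
\item[(3)] $\M$ is strongly dualised by an alter ego of finite type;
\item[(4)] $\M$ has a cube term, and $\N[\gamma]\in\ISP(\M)$ for every subalgebra $\N$ of $\M$ and every congruence $\gamma$ on $\N$.
\end{itemize}
\end{theorem}

\begin{proof}
Trivially (3) implies (2) and (2) implies (1). By (D2) and Proposition~\ref{prop:star}, (1) implies~(4).

Assume (4). Choose $k$ such that $\M$ has a $k$-parallelogram term, and let $n$ be given by Proposition~\ref{prop:bound}. Let $\MT$ carry all the algebraic relations and partial operations of arity at most $n$. Let $\X$ be a closed substructure of $\MT^S$, where $S\neq\emptyset$. Put $\B=\E(\X)$, and let $\A$ be the subalgebra of $\B$ generated by the coordinate projections. We claim that $\varepsilon_\X$ is surjective and that $A=B$.

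If $X=\emptyset$ then $\MT$ has no nullary operations, so $\M$ has no one-element subalgebra. In this case $\B$ is trivial, $\D(\B)=\emptyset$, and the claim holds. Otherwise $\varepsilon_\X(X)$ is an $n$-closed subset of $\D(\B)$, and so equals $\D(\B)$ by Proposition~\ref{prop:bound}(i). Hence any homomorphism $f\colon\B\to\M^n$ is given by evaluation at some $x_1,\dots,x_n\in X$. The tuple $(x_1,\dots,x_n)$ satisfies the algebraic relation $f(A)$ in $\X$, because $A$ contains the projections. Every member of $B$ preserves this relation, so $f(B)=f(A)$. Proposition~\ref{prop:bound}(ii) and Theorem~\ref{thm:interp} now give $A=B$.

The equality $A=B$ says that every morphism from $\X$ to $\MT$ is the restriction of a term function, and so extends to $\MT^S$. Consequently $\MT$ is injective in $\CX$. Finally, let $\C\in\CA$ and take $\X$ to be $\D(\C)\subseteq\MT^C$. The coordinate projections are then the evaluations, so that $e_\C(C)=A=B$. Thus $\MT$ strongly dualises $\M$.
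\end{proof}

The two general strong duality theorems mentioned in Section~\ref{sec:intro} are the extreme cases of condition~(4). If $\M$ has a near-unanimity term, then $\gamma'=\gamma$ and $\N[\gamma]\cong\N$. If $\M$ is abelian, then it has a Mal'cev term, $\gamma'=0$ and $\N[\gamma]$ is a subalgebra of $\N^2$. In both cases the variety is residually small \cite[Chapter~10]{FM}.

\section{Applications: groups, rings and a counterexample}\label{sec:apps}

Theorem~\ref{thm:RS} converts each dualisability result for an algebra in a residually small congruence-modular variety into a strong duality theorem. We record the outcome for groups and for rings.

\begin{corollary}
For a finite group $\mathbf G$ the following statements are equivalent:
\begin{itemize}
\item[(1)] $\mathbf G$ is dualisable;
\item[(2)] $\mathbf G$ is strongly dualised by an alter ego of finite type;
\item[(3)] the Sylow subgroups of $\mathbf G$ are abelian.
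\end{itemize}
\end{corollary}

\begin{proof}
Quackenbush and Szab\'o \cite{QS1} proved that (1) implies (3). A group satisfying (3) is dualisable \cite{Ni,KS16} and generates a residually small variety \cite{Ol}, so Theorem~\ref{thm:RS} gives (2). Trivially (2) implies (1).
\end{proof}

\begin{corollary}
Every finite ring which generates a residually small variety is strongly dualised by an alter ego of finite type. The ring need not be commutative or have an identity.
\end{corollary}

\begin{proof}
Such a ring is dualisable \cite[Section~6]{KS16}, and Theorem~\ref{thm:RS} applies.
\end{proof}

We turn to the hypotheses of Theorem~\ref{thm:RS}. The unary algebra of Hyndman and Willard \cite{HW} generates a residually small variety, so congruence modularity cannot be omitted. We now show that residual smallness cannot be omitted either. The construction uses a closed equivalence relation on a Boolean space whose quotient is connected, a device in the spirit of Stralka's example \cite{St}.

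From now on let $\M$ be the algebra on $\mathbb Z_2^3$ whose operations are vector addition, the constant $(1,1,1)$, the product $x\cdot y=(x_1y_1,x_2y_2,0)$, and the four unary operations sending $x$ to
\[
(x_1,0,0),\qquad(0,x_2,0),\qquad(0,0,x_1),\qquad(0,0,x_2).
\]
The subalgebras of $\M^I$ are the sets $B_1\times B_2\times W$, where $B_1$ and $B_2$ are unital subrings of $\mathbb Z_2^I$ and $W$ is a subspace containing $B_1+B_2$. The homomorphisms from such a subalgebra to $\M$ are the maps $(b_1,b_2,w)\mapsto(\lambda(b_1),\lambda(b_2),\lambda(w))$, where $\lambda$ is a linear functional on $W$ whose restrictions to $B_1$ and $B_2$ are unital ring homomorphisms. We identify each homomorphism with its functional $\lambda$.

\begin{theorem}\label{thm:example}
The eight-element expanded group $\M$ is dualised by an alter ego of finite type, but is not fully dualisable.
\end{theorem}

\begin{proof}
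Let $\MT$ carry all the algebraic relations of arity $4$. The Duality Compactness Theorem \cite[2.2.11]{CD} asserts that an alter ego of finite type dualises $\M$ provided $e_\A$ is surjective for every finite $\A\in\ISP(\M)$. So let $\A=B_1\times B_2\times W$ be finite and let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be a morphism from $\D(\A)$ to $\MT$. On any four points $\alpha$ agrees with an evaluation. In particular, for $i=1,2$ the value $\alpha_i(\lambda)$ depends only on $\lambda\res{B_i}$. As $B_i$ is a finite Boolean ring, $\alpha_i$ is evaluation at an element of $B_i$.

By linear algebra, $\alpha_3$ is evaluation at an element of $W$ provided that $\sum_j\alpha_3(\lambda_j)=0$ whenever $\lambda_1,\dots,\lambda_m\in\D(\A)$ have sum $0$. This is clear for $m\leq4$, and we proceed by induction. Distinct unital ring homomorphisms from $B_i$ to $\mathbb Z_2$ are linearly independent. So there exist $p,q\neq1$ such that $\lambda_p$ agrees with $\lambda_1$ on $B_1$ and $\lambda_q$ agrees with $\lambda_1$ on $B_2$. If $p=q$, replace $q$ by any index other than $1$ and $p$. In either case $\lambda=\lambda_1+\lambda_p+\lambda_q$ agrees on each $B_i$ with one of $\lambda_p$ and $\lambda_q$, and so belongs to $\D(\A)$. We have $\alpha_3(\lambda)=\alpha_3(\lambda_1)+\alpha_3(\lambda_p)+\alpha_3(\lambda_q)$, and replacing these three terms by $\lambda$ shortens the list. Hence $\MT$ dualises $\M$.

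By (D3) it remains to show that $\MT_\Omega$ does not fully dualise $\M$. Let $S$ be the Cantor space, let $\pi\colon S\to[0,1]$ be a continuous surjection and let $R=\{\,(s,t)\in S^2\mid\pi(s)=\pi(t)\,\}$. Let $B_i$ be the ring of continuous maps $R\to\mathbb Z_2$ which depend only on the $i$th coordinate, and put $\A=B_1\times B_2\times(B_1+B_2)$. Evaluation identifies $R$ with a closed subset $X$ of $\D(\A)$.

We check that $X$ is a substructure. There are no nullary algebraic operations. Let $\lambda\in\D(\A)$ factor through restriction to a finite non-empty set $F\subseteq R$. Then $\lambda$ is given on $B_1$ by evaluation at some $(s,t_0)\in F$, and on $B_2$ by evaluation at some $(s_0,t)\in F$. The characteristic function of $\{\,(u,v)\in F\mid\pi(u)=\pi(s)\,\}$ is the restriction to $F$ both of a member of $B_1$ and of a member of $B_2$. So it has the same value at these two points, which means that $\pi(t)=\pi(s)$. Thus $\lambda$ is evaluation at $(s,t)\in R$, as required.

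Now consider $\E(\X)$, a subalgebra of $\M^R$ containing $\A$. For $i=1,2$ its members preserve the algebraic relation $\{\,(x,y)\in M^2\mid x_i=y_i\,\}$. Hence $\E(\X)=B_1\times B_2\times W$ for some $W$. A function in $B_1\cap B_2$ induces a continuous map $[0,1]\to\mathbb Z_2$ and so is constant. Choose $s,t\in S$ with $\pi(s)\neq\pi(t)$. Evaluation at $(s,s)$ on $B_1$ and evaluation at $(t,t)$ on $B_2$ agree on $B_1\cap B_2$, so they have a common linear extension to $W$. This is a homomorphism from $\E(\X)$ to $\M$ which is not evaluation at any point of $R$. Therefore $\varepsilon_\X$ is not surjective.
\end{proof}

Theorems~\ref{thm:fullstrong} and~\ref{thm:example} show that, in congruence-modular varieties, the three kinds of dualisability reduce to exactly two. We leave open the problem of finding an algebraic condition, to replace (4) of Theorem~\ref{thm:RS}, which characterises strong dualisability when the variety is residually large.

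\begin{thebibliography}{99}

\bibitem{BP} K.\,A. Baker and A.\,F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, Math. Z. \textbf{143} (1975), 165--174.

\bibitem{BGS} W. Bentz, P. Gillibert and L. Sequeira, Finite Abelian algebras are fully dualizable, arXiv:1503.03981.

\bibitem{BIMMVW} J. Berman, P. Idziak, P. Markovi\'c, R. McKenzie, M. Valeriote and R. Willard, Varieties with few subalgebras of powers, Trans. Amer. Math. Soc. \textbf{362} (2010), 1445--1473.

\bibitem{CP} L.\,M. Cabrer and H.\,A. Priestley, G\"odel algebras: interactive dualities and their applications, arXiv:1312.0413.

\bibitem{CD} D.\,M. Clark and B.\,A. Davey, \emph{Natural Dualities for the Working Algebraist}, Cambridge University Press, 1998.

\bibitem{CDW} D.\,M. Clark, B.\,A. Davey and R. Willard, Not every full duality is strong!, Algebra Universalis \textbf{57} (2007), 375--381.

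\bibitem{CISSW} D.\,M. Clark, P.\,M. Idziak, L.\,R. Sabourin, Cs. Szab\'o and R. Willard, Natural dualities for quasivarieties generated by a finite commutative ring, Algebra Universalis \textbf{46} (2001), 285--320.

\bibitem{DHM} B.\,A. Davey, L. Heindorf and R. McKenzie, Near unanimity: an obstacle to general duality theory, Algebra Universalis \textbf{33} (1995), 428--439.

\bibitem{DPW} B.\,A. Davey, J.\,G. Pitkethly and R. Willard, The lattice of alter egos, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{DPW2} B.\,A. Davey, J.\,G. Pitkethly and R. Willard, New-from-old full dualities via axiomatisation, arXiv:1511.03001.

\bibitem{DW} B.\,A. Davey and H. Werner, Dualities and equivalences for varieties of algebras, in: \emph{Contributions to Lattice Theory (Szeged, 1980)}, North-Holland, 1983, pp.~101--275.

\bibitem{FM} R. Freese and R. McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Series \textbf{125}, Cambridge University Press, 1987.

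\bibitem{Gi} P. Gillibert, Finite Abelian algebras are dualizable, arXiv:1503.02651.

\bibitem{HW} J. Hyndman and R. Willard, An algebra that is dualizable but not fully dualizable, J. Pure Appl. Algebra \textbf{151} (2000), 31--42.

\bibitem{KS12} K.\,A. Kearnes and \'A. Szendrei, Clones of algebras with parallelogram terms, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{KS16} K.\,A. Kearnes and \'A. Szendrei, Dualizable algebras with parallelogram terms, Algebra Universalis \textbf{76} (2016), 497--539; arXiv:1502.02192.

\bibitem{Mo} M. Moore, Naturally dualizable algebras omitting types 1 and 5 have a cube term, Algebra Universalis \textbf{75} (2016), 221--230; arXiv:1403.7677.

\bibitem{Ni} M.\,H. Nickodemus, \emph{Natural Dualities for Finite Groups with Abelian Sylow Subgroups}, PhD thesis, University of Colorado, 2007.

\bibitem{Ol} A.\,Ju. Ol'\v{s}anski\u{\i}, Varieties of finitely approximable groups, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 915--927.

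\bibitem{Pi} J.\,G. Pitkethly, A full duality that cannot be upgraded to a strong duality, Houston J. Math. \textbf{35} (2009), 757--774.

\bibitem{QS1} R. Quackenbush and Cs. Szab\'o, Nilpotent groups are not dualizable, J. Aust. Math. Soc. \textbf{72} (2002), 173--179.

\bibitem{QS2} R. Quackenbush and Cs. Szab\'o, Strong duality for metacyclic groups, J. Aust. Math. Soc. \textbf{73} (2002), 377--392.

\bibitem{St} A. Stralka, A partially ordered space which is not a Priestley space, Semigroup Forum \textbf{20} (1980), 293--297.

\end{thebibliography}

\end{document}
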